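\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title{Prime decompositions of knotoids in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the semigroups of knotoids and of multi-knotoids in all compact connected oriented surfaces. Every element is a product of primes, and this product is unique up to an explicit list of commutations. Complexity is additive in this generality. We deduce that the semigroup of virtual knotoids, or equivalently of long virtual knots, is the direct product of the semigroup of classical knots and a free semigroup.
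\end{abstract}

\maketitle

\section{Introduction}

A knotoid diagram has two free ends, and two diagrams can be multiplied by plugging the head of the first into the leg of the second. Turaev \cite{Tu} defined this multiplication in arbitrary oriented surfaces and determined its structure in the sphere. A knotoid in $S^2$ is a product of primes, uniquely up to the fact that knots commute with everything, and complexity is additive \cite[Theorems 4.2 and 4.3]{Tu}. The proof converts knotoids into theta-curves in $S^3$ and applies the work of Motohashi \cite{Mo}. Matveev and Turaev \cite{MT} treated theta-curves in more general 3-manifolds. In all these results one splits along spheres. A knotoid in a general surface splits along annuli, and two such annuli may cross in a way that no isotopy removes.

In this paper we prove a prime decomposition theorem for all compact connected oriented surfaces, and we allow closed components. Besides the centrality of knots and links, two further commutations appear. An empty handle or a hole can travel from the leg to the head when the two lie in the same region. A circle which surrounds the leg and lies above the rest of the diagram can slide to the head when the surface is a sphere. Our main result, Theorem~\ref{main}, says that commutations of these three kinds are the only relations between primes. We also prove that complexity is additive in every surface. The theorems of \cite{Tu} quoted above are the case of knotoids in $S^2$; they are not used in the proofs.

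The main application concerns virtual knotoids, that is, long virtual knots. The existence and uniqueness of their prime decompositions is posed as a problem in \cite[Section 8.5.2]{FIKM}. The strongest earlier statement known to us is due to Manturov and Chrisman \cite[Theorem 1]{Ch}: if $p,q,p',q'$ are non-classical primes, $pq$ is non-classical, and $pq=p'q'$, then $p=p'$ and $q=q'$. Theorem~\ref{virtual} solves the problem for concatenation in full. For closed virtual knots, whose connected sum is multivalued, uniqueness of the collection of prime summands was proved by Korablev and Matveev \cite{Ko,Ma}.

We borrow from the theory of roots of Hog-Angeloni and Matveev \cite{HM} the idea of comparing two splitting surfaces through a third one having fewer intersections. The treatment of destabilization follows Kuperberg \cite{Ku}. The new commutations come from Lemmas~\ref{parallel} and~\ref{crossing}, which describe the essential intersections of two splitting annuli.

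The results are formulated in Section~\ref{statements}. Section~\ref{thick} develops the three-dimensional tools. Section~\ref{proofs} proves the theorems on multi-knotoids, and Section~\ref{virt} deals with virtual knotoids.

\section{The semigroup of multi-knotoids}\label{statements}

\subsection{Multiplication}
We use the terminology of \cite{Tu}. Let $\Sigma$ be a compact connected oriented surface, possibly with boundary. A {\it multi-knotoid diagram} in $\Sigma$ consists of an oriented segment and finitely many oriented circles, generically immersed in $\Int\Sigma$, with over/under data at the crossings. The segment runs from the {\it leg} to the {\it head}. A {\it multi-knotoid} is a diagram considered up to Reidemeister moves away from the endpoints and up to orientation-preserving homeomorphisms of surfaces. It is a {\it knotoid} if it has no circles. For the sphere and the disk, such homeomorphisms are isotopic to the identity, so we recover the usual knotoids in $S^2$ and $\RR^2$.

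To form the product $k_1k_2$, remove small disks around the head of $k_1$ and the leg of $k_2$ and glue the two boundary circles, matching the orientations of the surfaces and the ends of the segments. The multi-knotoids in all surfaces form a semigroup $\MM$, and the knotoids form a subsemigroup $\KK$. The unit $1$ is the embedded segment in $S^2$. An embedded segment in another surface is not the unit. We denote the embedded segment in the torus by $T$, and in the disk by $P$.

A multi-knotoid $k\ne1$ is {\it prime} if $k=k_1k_2$ implies $k_1=1$ or $k_2=1$. All our semigroups have a unit, and $1$ is the empty product.

\subsection{Complexity}
A {\it shortcut} for a diagram is an embedded arc in $\Sigma$ joining the leg to the head, in general position with the diagram. The {\it complexity} $c(k)$, also called the height, is the least number of points in which the interior of a shortcut meets a diagram of $k$.

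\begin{theor}\label{complexity}
For all $k_1,k_2\in\MM$, we have $c(k_1k_2)=c(k_1)+c(k_2)$.
\end{theor}

\subsection{Three commutation rules}
We call a multi-knotoid
\begin{itemize}
\item {\it spherical} if its surface is $S^2$;
\item {\it local} if it is spherical and has complexity $0$;
\item {\it detached} if it has a diagram with no crossings on the segment;
\item {\it layered} if it is spherical and has a diagram whose segment is embedded and either passes under the circles at all its crossings, or passes over them at all its crossings.
\end{itemize}
Detached multi-knotoids have complexity $0$. A local multi-knotoid is obtained from an oriented link in $S^3$ by opening one component. In particular, the local knotoids form a copy of the semigroup of knots \cite[Sections 3.3 and 4.1]{Tu}, and we call them {\it knots}.

\begin{lemma}\label{rules}
We have $pq=qp$ in each of the following cases:
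\begin{enumerate}
\item[(i)] $p$ is local and $q$ is arbitrary;
\item[(ii)] $p$ is detached and $c(q)=0$;
\item[(iii)] $p$ is layered and $q$ is spherical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two products are obtained by tying the same link on the segment of $q$, in a small ball near one or the other endpoint. This ball slides along the segment.

(ii) Remove from the surface of $p$ an open disk which contains the segment and misses the circles. Let $Y$ be the remaining surface with its circles. Then $pq$ is obtained from a diagram of $q$ by inserting $Y$ in place of a small disk in the region of the leg. For $qp$ we use the region of the head. Since $c(q)=0$, the diagram can be chosen so that these regions coincide.

(iii) Remove small disks around the endpoints of $pq$ and lift the diagram to the thickened annulus. The circles of $p$ can be moved into a thin layer above, or below, everything else. The rest represents $q$. Sliding the circles within this layer to the other end of the annulus gives $qp$.
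\end{proof}

\subsection{Prime decompositions}

\begin{theor}\label{main}
Every multi-knotoid in a compact connected oriented surface is a product of primes. Two products of primes are equal if and only if they are related by a sequence of transpositions $pq\leftrightarrow qp$ of adjacent factors, where $p,q$ satisfy one of the conditions {\rm(i)--(iii)} of Lemma~\ref{rules}.
\end{theor}

Theorems~\ref{complexity} and~\ref{main} are proved in Section~\ref{proofs}. To put the second one in algebraic form, divide the primes into four sets. The set $\Pi_0$ consists of the local primes, $\Pi_1$ of the non-local primes of complexity $0$, $\Pi_2$ of the non-local spherical primes, and $\Pi_3$ of all the others. Let $\Pi_1'\subset\Pi_1$ be the subset of detached primes and $\Pi_2'\subset\Pi_2$ the subset of layered primes. Write $\Fr$ and $\Com$ for the free and the free commutative semigroup on a set, and put $\MM_r=\Com(\Pi_r')\times\Fr(\Pi_r-\Pi_r')$ for $r=1,2$. Theorem~\ref{main} says that
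\begin{equation}\label{formula}
\MM\cong\Com(\Pi_0)\times\bigl(\MM_1*\MM_2*\Fr(\Pi_3)\bigr),
\end{equation}
where $*$ is the free product. Like every semigroup presented by commutations of generators, $\MM$ has left and right cancellation, see \cite{DR}.

\subsection{The case of knotoids}
Factors of a knotoid are knotoids. The only layered knotoid is $1$. The detached knotoids are the products $T^gP^b$, and by Lemma~\ref{factors} below, the primes among them are $T$ and $P$. The same lemma shows that the local prime knotoids are the prime knots. Hence Theorem~\ref{main} specializes as follows.

\begin{corol}\label{knotoids}
The semigroup $\KK$ is generated by the prime knotoids with the following defining relations: prime knots commute with all primes, and $T$ and $P$ commute with all primes of complexity $0$.
\end{corol}

A knotoid in the disk has exactly one non-spherical prime factor. This gives a normal form in the plane.

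\begin{corol}
Every knotoid in $\RR^2$ has a unique expression
$$\kappa\,u_1\cdots u_m\,p\,v_1\cdots v_n \qquad (m,n\ge0),$$
where $\kappa$ is a knot, $p$ is a prime knotoid in the disk (possibly $P$), and the $u_i,v_j$ are prime knotoids in $S^2$ which are not knots.
\end{corol}

\subsection{Virtual knotoids}\label{virtdef}
Suppose that a diagram $K$ of a knotoid $k$ in a closed surface misses a non-separating simple closed curve. Cut the surface along this curve and cap it with two disks. We say that $k$ {\it reduces} to the knotoid represented by $K$ in the new surface. The equivalence classes generated by reductions are the {\it virtual knotoids}. They form a semigroup $\VV$. The {\it genus} of a virtual knotoid is the least genus of a surface carrying a representative.

This definition agrees with the one by diagrams with virtual crossings \cite{GK}. Drawing the two ends out to infinity through virtual crossings identifies $\VV$ with the semigroup of long virtual knots under concatenation. Primes in $\VV$ are defined as in $\MM$.

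\begin{theor}\label{virtual}
Every virtual knotoid has a unique expression $\kappa p_1\cdots p_n$, where $\kappa$ is a classical knot, $n\ge0$, and $p_1,\dots,p_n$ are prime virtual knotoids which are not classical knots. The semigroup $\VV$ is the direct product of the semigroup of knots and the free semigroup on these primes. The genus is additive.
\end{theor}

Thus $\VV$ has cancellation, and a product is a classical knot only if both factors are. Two virtual knotoids commute if and only if they have the form $\kappa u^m$ and $\kappa'u^n$ for some $u\in\VV$, knots $\kappa,\kappa'$, and $m,n\ge0$.

\section{Thickened surfaces}\label{thick}

\subsection{Standard facts}
We do not distinguish between the smooth and PL categories. Let $F$ be a compact connected oriented surface with non-empty boundary, $I=[0,1]$, and $M=F\times I$. We call $F\times\{1\}$ the {\it top} and $F\times\{0\}$ the {\it bottom}. A subset of the form $Y\times I$ is {\it vertical}. A properly embedded annulus is {\it upright} if its core is non-contractible and it has one boundary circle in the interior of the top and the other in the interior of the bottom. An arc from the top to the bottom is {\it spanning}.

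Every sphere in $\Int M$ bounds a unique ball. We need three results of Waldhausen \cite[Corollary 3.2, Lemmas 3.4 and 3.5]{Wa}.

\begin{enumerate}
\item[(W1)] A properly embedded incompressible annulus with both boundary circles in the top is parallel to an annulus in the top.
\item[(W2)] Consider a disjoint family of upright annuli and of proper disks, each disk meeting $\partial F\times I$ in two vertical segments. It can be made vertical by an isotopy of $M$ constant on the bottom and on $\partial F\times I$.
\item[(W3)] A homeomorphism of $M$ which is the identity on the bottom and on $\partial F\times I$ is isotopic, relative to $\partial M$, to one preserving every $F\times\{t\}$.
\end{enumerate}

\subsection{Models}
Let $K\subset\Sigma$ be a diagram of $k\in\MM$. Removing small open disks around the endpoints gives a surface $F$ with two distinguished boundary circles. The vertical annuli over these circles are the {\it leg wall} and the {\it head wall} of $M=F\times I$. The diagram lifts to an oriented 1-manifold $L\subset M$, disjoint from the top and the bottom. It consists of circles and of an arc $\alpha$ running from the leg wall to the head wall. We call any such pair $(M,L)$ a {\it model}. A homeomorphism or an isotopy is {\it admissible} if it respects the orientation, the top, the bottom, and each of the two walls.

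\begin{lemma}\label{models}
Multi-knotoids correspond bijectively to models up to admissible homeomorphism.
\end{lemma}

\begin{proof}
By the Reidemeister theorem, diagrams in $F$ modulo isotopy and Reidemeister moves correspond to their lifts modulo admissible isotopy. Here the ends are allowed to slide along the boundary; compare the rail arcs of \cite{GKa}. It remains to show that an admissible homeomorphism $f$ is admissibly isotopic to $h\times\id$, where $h$ is its restriction to the bottom. We may assume that $h=\id$. After an isotopy near $\partial F\times I$, the map $f$ is the identity there as well. By (W3) we may assume that $f(x,t)=(h_t(x),t)$ with $h_0=\id$. The maps $(x,t)\mapsto(h_{st}(x),t)$, $s\in I$, join $f$ to the identity.
\end{proof}

Since $M$ deformation retracts onto its top, $H_2(M,F\times\{1\};\ZZ/2)=0$. Hence a compact surface mapped to $M$ transversely to $L$, with boundary empty or in the top, meets each component of $L$ an even number of times. The same holds for the bottom. We refer to this fact as {\it parity}.

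Put $e(k)=-\chi(F)$. This non-negative integer is additive under multiplication and vanishes exactly when $k$ is spherical.

\subsection{Pairs of annuli}
A pair of transverse upright annuli is {\it taut} if their boundary circles form no bigons in the top or in the bottom. Any pair can be made taut by moving one annulus near the top and the bottom, away from $L$.

\begin{lemma}\label{taut}
Let $A,B$ be transverse upright annuli.
\begin{enumerate}
\item[(a)] If the pair is taut, then every arc component of $A\cap B$ is spanning.
\item[(b)] If all components of $A\cap B$ are spanning arcs, then an admissible isotopy of $M$ makes $A$ and $B$ simultaneously vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An arc of $A\cap B$ with both ends in the top is homotopic, relative to its ends, to a subarc of $\partial A$ and to a subarc of $\partial B$. These subarcs are then homotopic in $F$. So some lifts of the two top circles to the universal covering of $F$ meet twice. This is impossible in the absence of bigons \cite[Lemma 1.8]{FM}. The bottom is treated in the same way.

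(b) If $A\cap B=\emptyset$, apply (W2). Otherwise, make $A$ vertical by (W2), and then make the arcs $A\cap B$ vertical by an isotopy preserving $A$. Cut $M$ along $A$. The pieces of $B$ are disks to which (W2) applies. The resulting isotopy is constant on both copies of $A$, so it defines an isotopy of $M$.
\end{proof}

\subsection{Splitting surfaces}
Fix a model $(M,L)$ of $k$. A {\it splitting annulus} is an upright annulus which separates the leg wall from the head wall and meets $L$ transversely in one point. This point lies on $\alpha$. By (W2), the {\it leg side} and the {\it head side} of the annulus are models of multi-knotoids $k_1,k_2$ with $k=k_1k_2$. We say that the annulus {\it gives} the pair $(k_1,k_2)$. By Lemma~\ref{models}, every pair with product $k$ is given by a splitting annulus in the fixed model.

A {\it splitting sphere} is a sphere $S\subset\Int M$ which either meets $L$ transversely in exactly two points, both on $\alpha$, or misses $L$. Let $X$ be its ball. In the first case, $L\cap X$ is a link with one opened component, and defines a local multi-knotoid $a$. In the second case, let $a$ be the split union of the link $L\cap X$ and an embedded segment in $S^2$. {\it Emptying} $X$ means replacing $L\cap X$ by an unknotted arc in the first case and deleting it in the second. This produces a multi-knotoid $k'$. Shrinking $X$ and moving it to the leg shows that $k=ak'$. We say that $S$ gives the pair $(a,k')$. If $a=1$, then $L\cap X$ is empty or is an unknotted arc.

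Splitting annuli and spheres are called {\it splitting surfaces}, and their points on $L$ are called {\it punctures}. Two splitting surfaces are in {\it general position} if they are transverse and have no common puncture.

\subsection{Annuli meeting in circles}

\begin{lemma}\label{parallel}
Let $A,B$ be splitting annuli in general position such that $A\cap B$ is a non-empty union of non-contractible circles. Then there are a layered multi-knotoid $o$ and factorizations $k=i_1oi_2=j_1oj_2$ with the following properties:
\begin{enumerate}
\item[(a)] $i_1i_2=j_1j_2$, and $e(i_r)=e(j_r)$ for $r=1,2$;
\item[(b)] $A$ gives one of the pairs $(i_1o,i_2)$, $(i_1,oi_2)$;
\item[(c)] $B$ gives one of the pairs $(j_1o,j_2)$, $(j_1,oj_2)$, and the other is given by a splitting annulus $B'$, in general position with $A$, which meets $A$ in no arcs and in fewer circles than $B$ does.
\end{enumerate}
\end{lemma}

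\begin{proof}
The circles $A\cap B$ cut $A$ into at least two annuli. One of the two extreme ones has no puncture. Assume that it is the annulus $A_0$ adjacent to the top; the other case is symmetric. Let $s$ be the circle $A_0\cap B$, and let $B_0$ be the part of $B$ between the top and $s$. By parity, the annulus $A_0\cup B_0$ misses $L$. By (W1), it is parallel to an annulus in the top across a solid torus $V$. The ends of $\alpha$ lie outside $V$, so $V\cap\alpha=\emptyset$. The set $B-B_0$ is connected and reaches the bottom, so it also lies outside $V$. In particular, near $s$ the solid torus $V$ fills just one of the four quadrants formed by $A$ and $B$.

If $A$ misses $\Int V$, put $X=V$. Otherwise, $A$ meets $\Int V$ in annuli with boundary in $B_0$. Identify $V$ with a thickened annulus having $B_0$ as its top. By (W1), each of these annuli is parallel in $V$ to a subannulus of $B_0$. Choose one for which this subannulus is minimal, and let $X$ be the region of parallelism.

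In both cases, $X$ is a solid torus disjoint from $\alpha$, and $\Int X$ misses $A\cup B$. The sets $X\cap A$ and $X\cap B$ are longitudinal annuli in $\partial X$ with a common boundary circle. The set $\Lambda=L\cap X$ is a possibly empty union of circles of $L$. The annulus $X\cap B$ lies between the top of $B$ and its puncture. The same is true for $A$. Indeed, a core of $X\cap A$ is joined to the top both by a singular annulus in $V$, which misses $\alpha$, and by a subannulus of $A$. By parity, this subannulus has no puncture.

For $C\in\{A,B\}$, let $N_C$ be a thin regular neighborhood of $C\cup X$ in the side of $C$ containing $X$. It is the region between $C$ and a parallel splitting annulus $C'$. Thus $N_C$ is a thickened annulus. The arc $\alpha$ crosses it in a straight horizontal segment, and $X$ sits in it as a neighborhood of a horizontal core circle above this segment. So $N_C$ is a model of a layered multi-knotoid $o_C$.

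This multi-knotoid is determined by the oriented solid torus $X$, the link $\Lambda$, and the oriented longitude of $X$ given by a core of $X\cap C$. We orient this core so that its projection to $F$ has intersection number $+1$ with the projection of $\alpha$. These data are the same for $A$ and $B$. Hence $o_A=o_B$, and we denote this multi-knotoid by $o$.

Let $i_1,i_2$ be the multi-knotoids on the two sides of $N_A$, and $j_1,j_2$ those on the two sides of $N_B$. Then (b) holds. The annulus $B'$ meets $A$ in one circle for each circle of $A\cap B$ outside $X$, which proves (c). Deleting $\Lambda$ turns $o$ into $1$, so both $i_1i_2$ and $j_1j_2$ have the model $(M,L-\Lambda)$. Finally, the bottom circles of $A$ and $B$ are homotopic, hence isotopic in $F$. Therefore $e(i_r)=e(j_r)$.
\end{proof}

\subsection{Annuli meeting in arcs}

\begin{lemma}\label{crossing}
Let $A,B$ be splitting annuli in general position such that $A\cap B$ is a non-empty union of spanning arcs. Suppose that $\alpha$ meets $A$ before $B$. Then $A$ and $B$ give, respectively, pairs of the form
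$$(xyT^{g_0},\;T^{g_1}zw)\qquad\text{and}\qquad(xzT^{h_0},\;T^{h_1}yw),$$
where $x,y,z,w\in\MM$, $y$ is detached, $c(z)=0$, and $g_0+g_1=h_0+h_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{taut}(b), we may assume that $A=\gamma\times I$ and $B=\delta\times I$. After a small perturbation, $L$ projects to a diagram $K\subset F$ meeting each of $\gamma,\delta$ once. Let $N$ be a thin regular neighborhood of the connected graph $\gamma\cup\delta$. It meets $K$ in two short disjoint arcs of the segment.

Label the leg side of each curve by $0$ and the head side by $1$. Let $F_{rs}$ be the union of the components of $F-\Int N$ lying on side $r$ of $\gamma$ and side $s$ of $\delta$. We regard $F_{rs}$ as carrying its part of $K$. The three parts of the segment outside $N$ lie, in order, in $F_{00}$, $F_{10}$, $F_{11}$. The surface $F_{01}$ carries only circles of $K$.

We shall complete unions of these pieces by gluing on a {\it connector}. This is a connected oriented surface whose boundary consists of all circles of $\partial N$ adjacent to the chosen pieces, a new leg circle if $F_{00}$ is not chosen, and a new head circle if $F_{11}$ is not chosen. It carries disjoint embedded arcs which join the available parts of the segment, in their order, into one segment from the leg to the head.

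For a given choice of pieces, the resulting multi-knotoid depends only on the genus of the connector. To see this, consider the graph whose vertices are the boundary circles of the connector and whose edges are its arcs. Since the segment visits each $F_{rs}$ at most once, this graph is a forest. Cutting a connected surface along an arc between distinct boundary circles leaves it connected. So the connector remains connected after cutting along all its arcs. Two connectors of equal genus, cut in this way, are connected oriented surfaces with identified boundaries and equal Euler characteristics. By the classification of surfaces, the identification of their boundaries extends to a homeomorphism. This proves the claim.

Define $x,y,z,w$ by completing $F_{00},F_{01},F_{10},F_{11}$, respectively, with connectors of genus $0$. The segment of $y$ is an embedded arc in its connector, so $y$ is detached. The connector of $z$ contains both the leg circle and the head circle, and the complement of its arcs is connected. So $c(z)=0$.

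The curve $\gamma$ cuts $N$ into two surfaces $N_0,N_1$. Each retracts onto $\gamma$ with some arcs of $\delta$ attached, and is therefore connected. Their genera $g_0,g_1$ add up to the genus of $N$. The leg side of $\gamma$ is $F_{00}\cup F_{01}$ completed by the connector $N_0$. The product $xyT^{g_0}$ is also $F_{00}\cup F_{01}$ completed by a connector of genus $g_0$, so the two are equal. The head side of $\gamma$ is $F_{10}\cup F_{11}$ completed by $N_1$, and equals $T^{g_1}zw$ for the same reason. Cutting along $\delta$ instead groups $F_{00}$ with $F_{10}$ and $F_{01}$ with $F_{11}$. This gives the second pair, with $h_0+h_1$ again equal to the genus of $N$.
\end{proof}

\section{Proof of Theorems \ref{complexity} and \ref{main}}\label{proofs}

\subsection{Proof of Theorem \ref{complexity}}\label{squares}
Shortcuts for $k_1$ and $k_2$ can be joined into a shortcut for $k=k_1k_2$. Hence $c(k)\le c(k_1)+c(k_2)$.

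A {\it square} in a model is a properly embedded disk whose boundary consists of four arcs lying, in cyclic order, in the top, the head wall, the bottom, and the leg wall. Vertical squares correspond to shortcuts, and by (W2) any square can be made vertical by an admissible isotopy. Thus $c(k)$ is the minimum of $|D\cap L|$ over squares $D$ in general position with $L$.

Let $A$ be a splitting annulus giving $(k_1,k_2)$. Take a square $D$ realizing $c(k)$, transverse to $A$ and missing its puncture. Call a component $s$ of $A\cap D$ {\it inessential} if it is not a spanning arc. If $s$ is a circle, it bounds a disk in $D$, and hence also a disk in $A$. If $s$ is an inessential arc, it cuts off a disk from each of $A,D$, adjacent to the top or to the bottom. Denote these disks by $E_A\subset A$ and $E_D\subset D$.

Choose $s$ with $E_A$ innermost. Replace $E_D$ by $E_A$ and push the result off $A$. This {\it exchange} yields a square having fewer components of intersection with $A$. We have $|E_A\cap L|\le1$, and by parity $|E_A\cap L|\equiv|E_D\cap L|\pmod2$. So the exchange does not increase $|D\cap L|$.

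After several exchanges, $A\cap D$ consists of spanning arcs. There is at least one, since $A$ separates the walls. These arcs cut $D$ into a row of rectangles. The first rectangle is a square for $k_1$ and the last is a square for $k_2$. Hence $c(k)\ge c(k_1)+c(k_2)$. \qed

\subsection{Factors}

\begin{lemma}\label{factors}
Each of the following properties passes from $k_1k_2$ to both $k_1$ and $k_2$: being spherical, of complexity $0$, local, detached, layered.
\end{lemma}

\begin{proof}
The first three cases follow from the additivity of $e$ and $c$.

For the last two, consider squares $D$ which contain $\alpha$ and are transverse to the circles of $L$. The arc $\alpha$ divides such a square into an upper and a lower half. A multi-knotoid is detached if and only if, for some such $D$, both halves miss the circles. A spherical multi-knotoid is layered if and only if, for some such $D$, one half misses the circles. Indeed, in one direction we take the vertical square over the embedded segment. In the other direction we make $D$ vertical and $\alpha$ horizontal in it.

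Let $A$ give $(k_1,k_2)$, and make $D$ transverse to $A$, keeping $\alpha\subset D$. In $D$, a spanning arc of $A\cap D$ crosses $\alpha$ an odd number of times, and an inessential component crosses it an even number of times. Since $|A\cap\alpha|=1$, there is exactly one spanning arc $\sigma$, and it contains the puncture of $A$. For an inessential component, the disk $E_D$ misses $\alpha$. The disk $E_A$ misses $\sigma$ and therefore misses $L$. So the exchanges of Section~\ref{squares} keep $\alpha$ in $D$ and add no intersections with the circles to either half. When only $\sigma$ remains, it cuts $D$ into squares of the required kind for $k_1$ and $k_2$.
\end{proof}

\subsection{Existence of prime decompositions}\label{existence}
We adapt the counting argument of \cite[Remark 6.5.1]{Tu}, using the universal covering in place of the closure of a spherical knotoid. Lift $\alpha$ to $\widetilde F\times I$, where $\widetilde F$ is the universal covering of $F$. For a sufficiently large disk $\Delta\subset\widetilde F$, the lift is a proper arc in the ball $\Delta\times I$. Closing it along the boundary gives a knot $\lambda(k)$. This knot is independent of $\Delta$ and of the lift, and it is an invariant of $k$ because isotopies lift.

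If $k$ is a knot, then it has a diagram lying in a disk in $F$, so $\lambda(k)=k$. In a product $k_1k_2$, the two parts of $\alpha$ lift to adjacent copies of the universal coverings of the two factors. Therefore $\lambda(k_1k_2)$ is the connected sum of $\lambda(k_1)$ and $\lambda(k_2)$.

Let $n(k)$ be the number of circles of $k$, and define the {\it length}
$$\ell(k)=e(k)+c(k)+n(k)+\operatorname{genus}(\lambda(k)).$$
All four terms are non-negative additive integers. If $\ell(k)=0$, then $k$ is a knot of Seifert genus $0$, so $k=1$. Consequently, a product of two elements different from $1$ is different from $1$ and is longer than either factor. Induction on $\ell$ shows that every multi-knotoid is a product of primes.

\subsection{Uniqueness}
Let $\WW$ be the semigroup generated by the primes subject to the commutations in Theorem~\ref{main}. By Lemma~\ref{rules} and Section~\ref{existence}, multiplication defines a surjective homomorphism $\WW\to\MM$. We prove by induction on $\ell(k)$ that each $k\in\MM$ has only one preimage. This is clear if $k=1$ or $k$ is prime. Assume that $k$ is neither, and fix a model of $k$.

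For $\ell(j)<\ell(k)$, let $[j]\in\WW$ be the unique preimage of $j$. Then $[jj']=[j][j']$ whenever $\ell(jj')<\ell(k)$. By Lemma~\ref{factors}, the elements $[j]$ and $[j']$ commute whenever they are defined and $j,j'$ satisfy one of the conditions of Lemma~\ref{rules}.

Call a splitting surface $C$ {\it effective} if it gives a pair $(k_1,k_2)$ with $k_1\ne1$ and $k_2\ne1$. Its {\it value} is $v(C)=[k_1][k_2]\in\WW$. A factorization $k=p_1\cdots p_m$ into primes represents the element $[p_1][p_2\cdots p_m]$ of $\WW$, which is the value of an effective annulus. So it suffices to prove that all effective surfaces have the same value. We start with a special case.

\begin{lemma}\label{ball}
Let $B$ be an effective surface. Let $S$ be a splitting sphere whose ball misses $B$ and which gives a pair $(a,k')$ with $a\ne1$. Then $S$ is effective and $v(S)=v(B)$.
\end{lemma}

\begin{proof}
Let $B$ give $(k_1,k_2)$. The ball lies on one side of $B$, so emptying it affects only one of the two factors. Thus either $k_1=ak_1'$ and $k'=k_1'k_2$, or $k_2=ak_2'$ and $k'=k_1k_2'$. In both cases $k'\ne1$. Since $[a]$ is central, $[k_1][k_2]=[a][k']$.
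\end{proof}

Suppose now that there are effective surfaces $A,B$ with $v(A)\ne v(B)$. We may take them in general position, and taut if both are annuli. Among all such pairs, choose one for which $A\cap B$ has the fewest components. We derive a contradiction in four cases.

\smallskip
{\it Case 1: $A\cap B=\emptyset$.} If both surfaces are annuli, they cut the model into three consecutive models of $j_1,j_2,j_3$, and both values equal $[j_1][j_2][j_3]$. Otherwise, one of the surfaces is a sphere whose ball misses the other surface. Then Lemma~\ref{ball} gives $v(A)=v(B)$.

\smallskip
{\it Case 2: $A\cap B$ contains a circle contractible in $M$.} Such circles bound disks in both surfaces. Choose a disk $E\subset A$ with $E\cap B=\partial E$ and with at most one puncture. If $A$ is an annulus, any innermost disk will do. If $A$ is a sphere, there are at least two disjoint innermost disks, and one of them will do.

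There is a disk $E'\subset B$ with $\partial E'=\partial E$, having as many punctures as $E$, such that the ball $X$ bounded by $E\cup E'$ satisfies $B\cap\Int X=\emptyset$. If $B$ is an annulus, take the unique disk in $B$ bounded by $\partial E$. The numbers of punctures agree by parity, and $B-E'$ lies outside $X$ because it is connected and reaches $\partial M$. If $B$ is a sphere, there are two candidate disks. When they have equally many punctures, parity shows that $E$ has the same number, and at least one of the two resulting balls has interior disjoint from $B$. When they have $0$ and $2$ punctures, $E$ has none, and we take the unpunctured disk. Then $X$ misses $\alpha$ and so cannot contain the other disk.

Push $\partial X$ slightly into $X$. This gives a splitting sphere $S$ whose ball misses $B$, and $A\cap S$ has fewer components than $A\cap B$. Let $S$ give $(a,k')$. If $a\ne1$, then $S$ is effective and $v(S)=v(B)$ by Lemma~\ref{ball}. The pair $A,S$ contradicts minimality. If $a=1$, then $L\cap X$ is empty or is an unknotted arc from $E$ to $E'$. An isotopy preserving $L$ and constant on $\partial M$ pushes $E'$ across $X$ and just past $E$. It preserves the pair given by $B$ and decreases the number of components of $A\cap B$. This again contradicts minimality.

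\smallskip
Outside Cases 1 and 2, both surfaces are annuli. By Lemma~\ref{taut}(a), each component of $A\cap B$ is a non-contractible circle or a spanning arc. The two kinds cannot occur together, since they would meet in $A$.

\smallskip
{\it Case 3: $A\cap B$ consists of non-contractible circles.} In the notation of Lemma~\ref{parallel},
$$v(A)=[i_1][o][i_2],\qquad v(B)=[j_1][o][j_2].$$
If $B'$ is effective, then $v(B')=v(B)$, and the taut pair $A,B'$ contradicts minimality. If $B'$ is not effective, then $o\ne1$, and $j_1=1$ or $j_2=1$. Suppose that $j_1=1$; the other case is symmetric. Then $e(i_1)=0$, so $i_1$ is spherical and $[i_1]$ commutes with $[o]$. Since $o\ne1$, the multi-knotoid $i_1i_2=j_2$ is shorter than $k$. Therefore
$$v(A)=[o][i_1][i_2]=[o][j_2]=v(B).$$

\smallskip
{\it Case 4: $A\cap B$ consists of spanning arcs.} Exchanging $A$ and $B$ if necessary, apply Lemma~\ref{crossing}. With $g=g_0+g_1=h_0+h_1$, we obtain
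$$v(A)=[x][y][T]^g[z][w],\qquad v(B)=[x][z][T]^g[y][w],$$
where $[T]^g$ is omitted if $g=0$. Here $y$ and $T$ are detached, and $y,T,z$ all have complexity $0$. So the middle factors commute pairwise, and $v(A)=v(B)$.

\smallskip
All four cases are impossible. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Remarks}
1. The two-crossing knotoid $\varphi$ of \cite[Figure 4]{Tu} is spherical of complexity $1$. The knot $\lambda(\varphi)$ has a diagram with at most two crossings, so $\ell(\varphi)=1$ and $\varphi$ is prime. Theorem~\ref{main} gives $T\varphi\ne\varphi T$ and $P\varphi\ne\varphi P$. Since $T\in\Pi_1$ and $\varphi\in\Pi_2$, the free product in \eqref{formula} has trivial center. Hence the center of $\MM$ consists of the local multi-knotoids. In the same way, the center of $\KK$ consists of the knots.

2. Let $o$ consist of an embedded segment in $S^2$ and a simple circle which separates the endpoints and passes once over the segment. Then $c(o)=1$. Lemma~\ref{factors} shows that $o$ is prime, because a layered multi-knotoid without circles equals $1$. Thus $o\varphi=\varphi o$ is a relation between distinct non-local primes. So the extension to spherical multi-knotoids indicated in \cite[Remark 6.5.3]{Tu} must count the layered primes, as well as the links, among the central factors.

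3. Surfaces of finite type are interiors of compact surfaces and are covered by our results. Some finiteness assumption is necessary. The embedded segment $k$ in the one-ended oriented surface of infinite genus satisfies $Tk=k$, so cancellation fails there.

\section{Virtual knotoids}\label{virt}

\subsection{Reducing annuli}
In this section all knotoids lie in closed surfaces, and $L=\alpha$. A knotoid is {\it irreducible} if it admits no reduction in the sense of Section~\ref{virtdef}. The {\it regions} of a diagram are the components of the complement of its open regular neighborhood. A diagram is {\it cellular} if all its regions are disks. A region which is not a disk has positive genus or at least two boundary circles. As the diagram is connected, in both cases the region contains a curve which does not separate the ambient surface. Thus a knotoid is irreducible if and only if all its diagrams are cellular.

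A {\it reducing annulus} in a model is a non-separating upright annulus disjoint from $\alpha$. By (W2), a reduction amounts to cutting along a reducing annulus and attaching two thickened disks.

\begin{lemma}\label{reducing}
Let $Z$ be a reducing annulus, and let $A$ be a reducing or a splitting annulus. An admissible isotopy constant on $\alpha$ carries $Z$ to an annulus transverse to $A$ and meeting $A$ only in spanning arcs.
\end{lemma}

\begin{proof}
Make the pair taut and, subject to this, minimize the number of components of $A\cap Z$. By Lemma~\ref{taut}(a), we need only exclude circles.

If there is a contractible circle, take an innermost disk $E\subset A$ and the disk $E'\subset Z$ with the same boundary. The sphere $E\cup E'$ meets $\alpha$ at most once, and hence not at all. So its ball misses $\alpha$. Pushing $Z$ across this ball decreases the intersection.

Suppose that there are circles and all are non-contractible. Then there are no spanning arcs, and the cores of $A$ and $Z$ are homotopic. So $A$ is non-separating and is therefore a reducing annulus. As at the beginning of the proof of Lemma~\ref{parallel}, the top piece of $A$ and a subannulus of $Z$ cut off a solid torus $V$ in which both are longitudinal. It misses $\alpha$ and the rest of $Z$. Pushing $Z$ across $V$ decreases the intersection and keeps the boundaries of $A$ and $Z$ disjoint. This contradicts minimality.
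\end{proof}

\subsection{Irreducible knotoids}
Part (a) of the next lemma is the analogue of Kuperberg's theorem \cite{Ku}. It is known, see \cite{GKa} and compare \cite{Ch}. We include the proof because it follows at once from Lemma~\ref{reducing}.

\begin{lemma}\label{irreducible}
{\rm(a)} Every virtual knotoid has exactly one irreducible representative, and every representative can be brought to it by reductions.

{\rm(b)} A product $k_1k_2$ is irreducible if and only if both factors are irreducible.
\end{lemma}

\begin{proof}
(a) Let $k$ reduce to $k'$ and to $k''$. By Lemmas~\ref{reducing} and~\ref{taut}(b), the two reducing annuli can be made simultaneously vertical. So both reductions can be performed on the same diagram $K$. Continue each of them by reductions disjoint from $K$ until $K$ is cellular. In both cases the final surface is the regular neighborhood of $K$ capped with disks. Thus $k'$ and $k''$ can be reduced to a common knotoid. Since reductions decrease the genus, the claim follows from Newman's Diamond Lemma, see \cite{Ma}.

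(b) The regions of a product diagram $K_1K_2$ are those of $K_1$ and $K_2$, except that the region at the head of $K_1$ and the region at the leg of $K_2$ are glued along an arc. Hence $K_1K_2$ is cellular if and only if $K_1$ and $K_2$ are. In particular, if a factor admits a reduction, so does the product.

Conversely, suppose that a model of $k_1k_2$ contains a reducing annulus $Z$, and let $A$ give $(k_1,k_2)$. By Lemmas~\ref{reducing} and~\ref{taut}(b), we may assume that both annuli are vertical. The projection of $\alpha$ is then a non-cellular diagram $K_1K_2$, where $K_r$ represents $k_r$. So one of $K_1,K_2$ is not cellular.
\end{proof}

\subsection{Proof of Theorem \ref{virtual}}
By Lemma~\ref{irreducible}, the irreducible knotoids form a subsemigroup of $\KK$ which maps isomorphically onto $\VV$. The genus of a virtual knotoid is the genus of the surface of its irreducible representative, and is therefore additive.

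This subsemigroup contains all factors of its elements. So its primes are precisely the irreducible primes of $\KK$, and its defining relations are those relations of Corollary~\ref{knotoids} which involve only such primes. All knots are irreducible. The knotoid $T$ reduces to $1$, and $P$ does not lie in a closed surface. The only remaining relations say that prime knots are central. Thus $\VV$ is the direct product of the free commutative semigroup on the prime knots and the free semigroup on the other primes. \qed

\end{document}
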